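\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbL}{{\mathbb L}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}
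\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\hh}{\operatorname{hh}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\operatorname{op}}

\title[Lefschetz fixed point theorems without smoothness]
{Lefschetz fixed point theorems for singular varieties and non-smooth DG algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Lunts' Lefschetz fixed point theorem to projective varieties with
conical singularities and to graded DG algebras which need not be smooth.
The partial Euler characteristics of the Hochschild homology of a kernel bound
its Lefschetz number alternately from above and from below. For hypersurfaces
with isolated singularities this holds exactly when the singularities are
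quasi-homogeneous. We also show that in general the Lefschetz formula is false
even when both of its sides are defined.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Lefschetz fixed point (LFP) theorem compares a count of fixed points with a
supertrace on cohomology. Lunts \cite{Lu}, building on Shklyarov \cite{Sh}, proved
such a theorem for functors. If $A$ is a smooth and proper DG algebra over a field
$k$ and $M$ is a perfect DG bimodule, it says that
\begin{equation}\label{lunts}
\sum_i(-1)^i\dim HH_i(M)=\sum_j(-1)^j\Tr HH_j(\Phi_M)\quad\text{in }k,
\end{equation}
where $\Phi_M=-\otimes_AM$. He proved the same formula for Fourier-Mukai functors
on a smooth projective variety. Over $\bbC$ the supertrace may then be taken on
singular cohomology.

Cisinski and Tabuada \cite{CT} showed that on the right of \eqref{lunts} one may
use any monoidal additive invariant, for example periodic cyclic homology $HP$.
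Polishchuk \cite{Po} generalized \eqref{lunts} to a reciprocity law, and Campbell
and Ponto \cite{CP} placed both in a $2$-categorical framework. Petit \cite{Pe}
treated deformation quantization modules, and Han \cite{Han} treated algebras of
finite global dimension. In all of these results the space or the algebra is smooth.
The theorem of Baum, Fulton and Quart \cite{BFQ} allows singularities, but it
concerns coherent cohomology and automorphisms of finite order.

In this paper we remove the smoothness assumption for a large class of spaces, and
we show that it cannot be removed for all of them.

The first part is geometric. Let $X$ be a complex projective scheme and let
$q,p:X\times X\to X$ be the two projections. Call $E\in D^b(X\times X)$
{\it admissible} if it has finite Tor-dimension over $X$ via $p$. Then
$\Phi_E=p_*(E\otimes q^*(-))$ preserves $\Perf X$. So it acts on $HP(\Perf X)$,
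which is $H^\bullet(X,\bbC)$ graded by parity. Let $L(E)$ be the supertrace of this
action. If $\Phi_E=f^*$ for a morphism $f$, this is the usual Lefschetz number.

The spaces $HH_i(E)=H^{-i}(X,\Delta^*E)$ are finite dimensional and vanish for
$i\ll0$. For singular $X$ infinitely many of them may be nonzero. We therefore put
$$\chi_n(E)=\sum_{i\leq n}(-1)^i\dim HH_i(E).$$

We say that $X$ has {\it conical singularities} if it is smooth outside a smooth
subvariety $S$ and is a weighted cone over $S$ formally along $S$ (Definition
\ref{conical}). This covers smooth varieties and all isolated quasi-homogeneous
singularities, such as nodes, cusps, and isolated quotient or toric singularities.
Here is the LFP theorem for such $X$ (= Theorem \ref{geom}).

\begin{theo}\label{intro-geom}
Let $X$ be a complex projective scheme with conical singularities and let $E$ be
any admissible kernel. Then $L(E)$ is an integer, and
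\begin{equation}\label{ineq}
\chi_{2n+1}(E)\leq L(E)\leq\chi_{2n}(E)\qquad\text{for all }n\gg0.
\end{equation}
In particular, if $HH_\bullet(E)$ is finite dimensional, then
$$\sum_i(-1)^i\dim HH_i(E)=L(E).$$
\end{theo}

For smooth $X$ this is Lunts' formula, in the form given in \cite{CT}. For
hypersurfaces with isolated singularities our hypothesis is also necessary
(= Theorem \ref{hyp}).

\begin{theo}\label{intro-hyp}
Let $X\subset\bbP^{d+1}$, $d\geq 1$, be a complex hypersurface with isolated
singularities. The inequalities \eqref{ineq} hold for all admissible $E$ if and only
if all singular points of $X$ are quasi-homogeneous.
\end{theo}

The second part is algebraic and is valid over any field. We consider DG algebras
{\it of almost finite type} (Definition \ref{aft}). They need be neither smooth nor
proper, and they include all finite dimensional algebras. The following is
Theorem \ref{alg} together with Proposition \ref{meaning}.

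\begin{theo}\label{intro-alg}
Let $A=\bigoplus_{w\geq0}A_w$ be a DG algebra of almost finite type with an
additional grading such that $A_0$ is smooth and proper. Let $M$ be any DG bimodule,
not necessarily graded, which is perfect as a right module. Then
$$\chi_{2n+1}(M)\leq L(M)\leq\chi_{2n}(M)\qquad\text{for all }n\gg0,$$
where $\chi_n(M)=\sum_{i\leq n}(-1)^i\dim HH_i(M)$ and $L(M)$ is the integer
defined in Section \ref{sec-alg}. In characteristic zero, $L(M)$ is the supertrace of
$\Phi_M$ on $HP(A)$. If $A$ is a finite dimensional elementary algebra, $L(M)$ is the
trace of $\Phi_M$ on $K_0(A)$ in every characteristic.
\end{theo}

One consequence is Happel's trace formula \cite{Hap} for algebras of infinite global
dimension (Corollary \ref{happel}).

These theorems suggest a statement with no hypothesis on the singularities: that the
Lefschetz formula holds whenever the Hochschild homology of the kernel is finite
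dimensional. In the third part we disprove it (= Theorems \ref{cex-alg},
\ref{cex-geom}).

\begin{theo}\label{intro-cex}
(a) Over every field there are a finite dimensional algebra $A$ and a complex of
bimodules $M$, perfect on either side, such that $HH_\bullet(M)=0$, while the trace
of $\Phi_M$ on $K_0(A)$ is $-1$ (in characteristic $3$ it is $-2$).

(b) There are a normal complex projective fourfold $X$, whose singularities are
transversally of type $A_2$ along a smooth surface, and an admissible kernel $E$ such
that $HH_\bullet(E)=0$ and $L(E)=-1$.
\end{theo}

So the grading cannot be dropped from Theorem \ref{intro-alg}. In Theorem
\ref{intro-geom} it is not enough that $X$ be a cone locally at each point. One case
we leave open: for isolated singularities which are not quasi-homogeneous, we do not
know whether the equality holds whenever $HH_\bullet(E)$ is finite dimensional.

The positive results are proved by contracting the singularities and applying
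semicontinuity. Several ideas are borrowed. The homotopy attached to a grading is
classical in cyclic homology \cite{Go}. Counting Hochschild homology weight by weight,
which is possible only for graded bimodules, goes back to Igusa \cite{Ig}. Deforming a
correspondence by homotheties of a cone appears in Varshavsky's work on $\ell$-adic
local terms \cite{Va}. Lemma \ref{local} adapts an argument of Orlov \cite{Or}, and
Lemma \ref{finite-rank} is the computation of \cite{Sh,Lu} carried out in $HP$.

\section{Partial Euler characteristics}

We write $H_i=H^{-i}$. Pullbacks, pushforwards and tensor products are derived.

Let $\cV$ be the derived category of complexes $V$ of $k$-vector spaces such that all
$H_i(V)$ are finite dimensional and $H_i(V)=0$ for $i\ll0$. Put
$\chi_n(V)=\sum_{i\leq n}(-1)^i\dim H_i(V)$.

For a complex $W$ of $k[\lambda]$-modules let $W_c$ be its derived fibre at
$\lambda=c$. Let $\cN$ be the derived category of those $W$ for which all $H_i(W)$ are
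finitely generated, $H_i(W)=0$ for $i\ll0$, and $W_0\in\Perf k$. Both main theorems
will be reduced to the following lemma.

\begin{lemma}\label{morse}
Let $W\in\cN$, and assume that $H_i(W_0)=0$ for $i>n$. Then
$$(-1)^n\bigl(\chi_n(W_1)-\chi(W_0)\bigr)\geq0.$$
\end{lemma}

\begin{proof}
Let $r_i$ be the rank of $H_i(W)$, and let $t_i(c)$ be the dimension of the kernel of
$\lambda-c$ on $H_i(W)$. By the universal coefficient formula,
$\dim H_i(W_c)=r_i+t_i(c)+t_{i-1}(c)$. Hence
$$\chi_n(W_c)=\sum_{i\leq n}(-1)^ir_i+(-1)^nt_n(c).$$
Since $H_{n+1}(W_0)=0$, we have $t_n(0)=0$. So the number in question is $t_n(1)$.
\end{proof}

\begin{remark}\label{one-zero}
If $(-1)^m(\chi_m(V)-L)\geq0$ for $m=n-1$ and $m=n$, then
$|\chi_n(V)-L|\leq\dim H_n(V)$. So in Theorems \ref{intro-geom} and \ref{intro-alg},
the vanishing of a single sufficiently high $HH_n$ already gives $\chi_n=L$.
\end{remark}

\part{Lefschetz fixed point theorem for singular varieties}

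\section{Periodic cyclic homology}

In this part $k=\bbC$. Triangulated categories carry their standard DG enhancements,
and diagrams of DG categories are taken in the $\infty$-category of DG categories. Put
$\Lambda=\bbC[\epsilon]/(\epsilon^2)$, with $\epsilon$ of homological degree $1$.
A small DG category $\cA$ has a mixed complex $C(\cA)$, which is a DG $\Lambda$-module.
From it one obtains the $\bbZ/2$-graded space $HP(\cA)$.

\medskip
\noindent{\bf Properties of $HP$.}
\medskip

\noindent 1. The functor $C$ is Morita invariant. A thick subcategory $\cA\subset\cB$
gives an exact triangle $C(\cA)\to C(\cB)\to C(\cB/\cA)$ \cite{Ke1}.

\noindent 2. One has $C(\cA\otimes\cB)\simeq C(\cA)\otimes C(\cB)$. This gives an
associative and supercommutative product
$\times:HP(\cA)\otimes HP(\cB)\to HP(\cA\otimes\cB)$ \cite{Ka,CT}.

\noindent 3. The mixed complex $C(\bbC[\lambda])$ is the sum of $\bbC$ and a free
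$\Lambda$-module. Hence for every mixed complex $C'$, the evaluations at $\lambda=0$ and
$\lambda=1$ induce the same isomorphism $HP(C(\bbC[\lambda])\otimes C')\to HP(C')$.

\noindent 4. An object $E\in\cA$ has a class $[E]\in HP_0(\cA)$, which is additive in
triangles. For $V\in\Perf\bbC$ it equals $\chi(V)\in\bbC=HP_0(\bbC)$.

\noindent 5. For a quasi-projective scheme $X$, the space $HP(X):=HP(\Perf X)$ is
$H^{\rm even}(X,\bbC)\oplus H^{\rm odd}(X,\bbC)$ \cite{FT,We,Ke2}. In particular it is
finite dimensional.

\medskip

Call a mixed complex $C$ {\it K\"unneth} if
$HP(C)\otimes HP(C')\to HP(C\otimes C')$ is bijective for all mixed complexes $C'$.
Such complexes form a triangulated subcategory. It contains $\bbC$. It also contains
every free $\Lambda$-module $C$, since then $C\otimes C'$ is free and both sides vanish.

\begin{lemma}[cf.\ \cite{Ka}]\label{kun}
If $U$ is a smooth quasi-projective variety, then $C(\Perf U)$ is K\"unneth.
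\end{lemma}

\begin{proof}
The complex $C=C(\Perf U)$ has bounded homology, and $HP(C)$ is finite dimensional.
For $i\ll0$ we have $\Hom_{D(\Lambda)}(\bbC[i],C)=HC^-_i(C)=HP_i(C)$. So there is a map
to $C$ from a finite sum of shifts of $\bbC$ which is bijective on $HP$. Its cone $C_1$
has bounded homology and $HP(C_1)=0$. Therefore the cyclic homology
$H_i(C_1\otimes_\Lambda\bbC)$ vanishes for $|i|\gg0$. Thus the minimal semi-free
resolution of $C_1$ has generators in finitely many degrees, and $C_1$ is a finite
extension of free modules.
\end{proof}

The next lemma is a form of excision, cf.\ \cite{Ta}. Let $\rho:\cK\to\cR$ be a DG
functor between pretriangulated categories which sends a thick subcategory
$\cF'\subset\cK$ to a thick subcategory $\cF\subset\cR$. Let $\overline\cK$ and
$\overline\cR$ be the idempotent completions of $\cK/\cF'$ and $\cR/\cF$. Consider the
homotopy fibre product
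$$\cP=\cR\times_{\overline\cR}\overline\cK .$$
Its objects are triples $(E,Q,\phi)$, where $\phi:E\simeq\rho Q$ is an isomorphism in
$\overline\cR$. There is a functor $j:\cK\to\cP$ given by $j(K)=(\rho K,K,\id)$.

\begin{lemma}\label{excision}
If $HP(\cF')\to HP(\cF)$ is bijective, then so is $j:HP(\cK)\to HP(\cP)$.
\end{lemma}

\begin{proof}
Embed $\cF$ in $\cP$ by $F\mapsto(F,0,0)$. Let $x=(E,Q,\phi)$ and $x'=(E',Q',\phi')$.
Maps $F\to x'$ are the same as maps $F\to E'$. So the complex $\Hom_{\cP/\cF}(x,x')$ is
the filtered homotopy colimit, over all $F\to E'$, of the homotopy fibre products
$$\Hom_\cR(E,\operatorname{Cone}(F\to E'))
\times_{\Hom_{\overline\cR}(E,E')}\Hom_{\overline\cK}(Q,Q').$$
The colimit of the first factor is $\Hom_{\overline\cR}(E,E')$. Hence
$\cP/\cF\to\overline\cK$ is fully faithful. Its image contains $\cK/\cF'$, so it is a
Morita equivalence. Now apply Property 1 and the five lemma.
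\end{proof}

\section{Kernels on schemes with conical singularities}

\begin{defi}\label{conical}
A projective scheme $X$ has {\rm conical singularities} if there are
\begin{itemize}
\item a smooth closed subscheme $i:S\to X$, possibly empty or disconnected, such that
$X\setminus S$ is smooth;
\item a finitely generated graded commutative $\cO_S$-algebra
$\cA=\bigoplus_{w\geq0}\cA_w$ with $\cA_0=\cO_S$;
\item an isomorphism, identical on $S$, between the formal completion of $X$ along $S$
and that of $\Spec_S\cA$ along its zero section.
\end{itemize}
\end{defi}

We fix such data in this section and the next.

\subsection{The contraction}
Let $Y$ be a point or $X$. Let $D^b_S(X\times Y)$ be the category of complexes with
cohomology supported on $S\times Y$. It is the bounded derived category of the abelian
category of coherent sheaves with this support (see \cite{Or}). Such a sheaf $G$ is a
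coherent sheaf $\pi_*G$ on $S\times Y$ together with an action of $\cA$, in which
$\cA_w$ acts by zero for $w\gg0$. Define
$$h(G)=G[\lambda],\qquad\text{with $a\in\cA_w$ acting as $\lambda^wa$.}$$
This is a coherent sheaf on $X\times Y\times\bbA^1$, flat over $\bbA^1$. The functor $h$
is exact, so it extends to derived categories. Writing $\ev_c$ for restriction to
$\lambda=c$, we have
\begin{equation}\label{h}
\ev_1h=\id,\qquad \ev_0h=i_*\pi_*,\qquad h(i_*V)=i_*V\boxtimes\cO_{\bbA^1}.
\end{equation}

\begin{lemma}\label{Db}
The mixed complex $C(D^b(X))$ is K\"unneth.
\end{lemma}

\begin{proof}
The category $D^b_S(X)$ is generated by the objects $i_*V$ with $V\in\Perf S$. So by
\eqref{h}, $h$ takes values in the thick subcategory generated by the objects
$G\boxtimes\cO_{\bbA^1}$ with $G\in D^b_S(X)$. That subcategory is Morita equivalent to
$D^b_S(X)\otimes\bbC[\lambda]$. By Property 3, $i_*$ and $\pi_*$ induce mutually inverse
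maps on $HP(C(-)\otimes C')$ for every $C'$. Hence $C(D^b_S(X))$ is K\"unneth, by Lemma
\ref{kun} for $S$. Finally $D^b(X)/D^b_S(X)=\Perf(X\setminus S)$, so Property 1 and Lemma
\ref{kun} finish the proof.
\end{proof}

\subsection{Kernels of finite rank}
Let $\cR\subset D^b(X\times X)$ be the thick subcategory of admissible kernels. Let
$\cF\subset\cR$ be the thick subcategory generated by the objects $G\boxtimes P$ with
$G\in D^b(X)$ and $P\in\Perf X$. It contains $\Perf(X\times X)$. By the K\"unneth formula
for Ext groups, it is Morita equivalent to $D^b(X)\otimes\Perf X$.

The functor $\Perf X\otimes\cR\to\Perf X$, $(P,E)\mapsto\Phi_E(P)$, lets every
$\xi\in HP_0(\cR)$ act on $HP(X)$. Taking the supertrace gives a linear form
$L:HP_0(\cR)\to\bbC$ with $L([E])=L(E)$. We also have the functor
$$\hh:\cR\to\cV,\qquad \hh(E)=\bR\Gamma(X,\Delta^*E).$$
It sends $G\boxtimes P$ to $\bR\Gamma(X,G\otimes P)$. So it maps $\cF$ to $\Perf\bbC$, and
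it induces a linear form $\hh:HP_0(\cF)\to\bbC$.

\begin{lemma}\label{finite-rank}
The forms $L$ and $\hh$ agree on $HP_0(\cF)$.
\end{lemma}

\begin{proof}
By Lemma \ref{Db}, $HP_0(\cF)$ is spanned by products $a\times b$, where
$a\in HP(D^b(X))$ and $b\in HP(X)$ have the same parity. Let
$\langle\,,\rangle:HP(X)\otimes HP(D^b(X))\to\bbC$ be the pairing induced by
$(P,G)\mapsto\bR\Gamma(X,P\otimes G)$. Since
$\Phi_{G\boxtimes P'}(P)=\bR\Gamma(X,P\otimes G)\otimes P'$, the class $a\times b$ acts by
$v\mapsto\langle v,a\rangle b$. Its supertrace is $(-1)^{|b|}\langle b,a\rangle$. By
supercommutativity, $\hh(a\times b)=(-1)^{|a||b|}\langle b,a\rangle$, which is the same
number.
\end{proof}

\subsection{Deforming a kernel}
Let $\cR_S\subset\cR$ consist of the kernels supported on $S\times X$. Let
$\cF_S\subset\cR_S$ be the thick subcategory generated by the objects $i_*V\boxtimes P$
with $V\in\Perf S$ and $P\in\Perf X$. We use the standard fact that for smooth $U$, an
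object of $D^b(U\times X)$ of finite Tor-dimension over $X$ is perfect.

\begin{lemma}\label{local}
The functor $\cR_S/\cF_S\to\cR/\cF$ is fully faithful, and every object of $\cR/\cF$ is a
direct summand of an object in its image.
\end{lemma}

\begin{proof}
Choose an ample line bundle $\cO(1)$ on $X$ and sections $s_1,\dots,s_l$ of it whose common
zero set is $S$. Pull them back by $q$. Let $s$ be one of them, and let
$U=\{s\neq0\}\subset X\times X$. For $E,E'\in D^b(X\times X)$ we have
\begin{equation}\label{colim}
\Hom(E|_U,E'|_U)=\colim_m\Hom(E(-m),E').
\end{equation}
Write $E/s^m$ for the cone of $s^m:E(-m)\to E$. This operation preserves both $\cR$ and
$\cF$.

Let $E\in\cR$. Then $E|_U$ is perfect, so it is a direct summand of the restriction of a
perfect complex on $X\times X$ \cite{TT}. By \eqref{colim}, for $m\gg0$ the map
$s^m:E(-m)\to E$ factors through a perfect complex. So it vanishes in $\cR/\cF$, and there
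$E$ is a direct summand of $E/s^m$. Doing this for $s_1,\dots,s_l$ in turn exhibits $E$ as a
direct summand of an object of $\cR_S$.

Now let $F\to E$ be a morphism with $F\in\cF$ and $E\in\cR_S$. By \eqref{colim} it factors
through $F/s^m$ for $m\gg0$. Iterating, it factors through $F\otimes q^*K$, where $K$ is the
Koszul complex of suitable powers of $s_1,\dots,s_l$. This object lies in $\cF_S$, because
$G\otimes K\in D^b_S(X)$ for all $G\in D^b(X)$. Taking $E=F$ shows that
$\cF\cap\cR_S=\cF_S$. So every morphism from $\cF$ to $\cR_S$ factors through
$\cF\cap\cR_S$. This implies full faithfulness \cite[Prop.~10.2.6]{KS}.
\end{proof}

Let $\cK\subset D^b(X\times X\times\bbA^1)$ consist of the objects which have finite
Tor-dimension over the last two factors $X\times\bbA^1$, and whose fibre at $\lambda=0$ lies
in $\cF$. Let $\cF'\subset\cK$ be the thick subcategory generated by the objects
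$F\boxtimes\cO_{\bbA^1}$ with $F\in\cF$. It is Morita equivalent to
$\cF\otimes\bbC[\lambda]$. We have functors
$$\ev_0:\cK\to\cF,\qquad \ev_1:\cK\to\cR,$$
and $\ev_1$ sends $\cF'$ to $\cF$. As before, $\overline\cK$ and $\overline\cR$ are the
idempotent completions of $\cK/\cF'$ and $\cR/\cF$.

\begin{prop}\label{deform}
The functor $\ev_1:\overline\cK\to\overline\cR$ is essentially surjective.
\end{prop}

\begin{proof}
Let $E\in\cR_S$. As a complex of modules over the structure sheaf of the last two factors,
$h(E)$ is just $E[\lambda]$. So it has finite Tor-dimension over them. Likewise
$\pi_*E\in D^b(S\times X)$ has finite Tor-dimension over $X$, and hence is perfect. Therefore
$\ev_0h(E)=i_*\pi_*E$ lies in $\cF_S$.

Thus $h$ maps $\cR_S$ to $\cK$, and by \eqref{h} it maps $\cF_S$ to $\cF'$. By Lemma
\ref{local} it induces a functor $\overline\cR\to\overline\cK$. By \eqref{h} this functor is
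a section of $\ev_1$.
\end{proof}

\section{Main theorem for conical singularities}

The family given by Proposition \ref{deform} exists only in the idempotent completion of a
quotient category, and it need not come from an object of $\cK$. Lemma \ref{excision} lets us
replace it by a class in $HP_0(\cK)$.

\begin{theo}\label{geom}
Let $X$ have conical singularities and let $E\in\cR$. Then $L(E)\in\bbZ$, and
$(-1)^n(\chi_n(E)-L(E))\geq0$ for all $n\gg0$.
\end{theo}

\begin{proof}
{\it Step 1.} Apply Lemma \ref{excision} to $\ev_1:\cK\to\cR$, with the subcategories $\cF'$
and $\cF$. Apply it also to $\ev_1:\cN\to\cV$, with the subcategories $\Perf\bbC[\lambda]$ and
$\Perf\bbC$. In both cases its hypothesis holds by Property 3. So the functors
$$j:\cK\to\cP=\cR\times_{\overline\cR}\overline\cK,\qquad
j:\cN\to\cD=\cV\times_{\overline\cV}\overline\cN$$
are bijective on $HP$.

Restriction to $\Delta\times\bbA^1$ followed by $\bR\Gamma$ commutes with passing to fibres
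over $\bbA^1$. Since $X$ is projective and $\hh(\cF)\subset\Perf\bbC$, it defines a functor
$\hh:\cK\to\cN$. This functor sends $\cF'$ to $\Perf\bbC[\lambda]$. Hence we get a functor
$\hh:\cP\to\cD$ which commutes with $j$.

By Proposition \ref{deform} there is an object $x=(E,Q,\phi)\in\cP$. Write $[x]=j(\xi)$ with
$\xi\in HP_0(\cK)$. Projecting to $\cR$ gives $[E]=\ev_1\xi$.

\medskip
\noindent{\it Step 2.} The Fourier-Mukai construction over $\bbA^1$ gives a functor
$$\Perf X\otimes\cK\to\Perf(X\times\bbA^1)$$
compatible with $\ev_0$ and $\ev_1$. By Property 3, the classes $\ev_0\xi$ and $\ev_1\xi$
therefore act on $HP(X)$ by the same operator. Since $\ev_0\xi\in HP_0(\cF)$, Lemma
\ref{finite-rank} gives
\begin{equation}\label{L}
L(E)=L(\ev_0\xi)=\hh(\ev_0\xi)=\ev_0\hh(\xi).
\end{equation}

\medskip
\noindent{\it Step 3.} We compute $\hh(\xi)\in HP_0(\cN)$. Write $\hh(x)=(V,W,\psi)$, where
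$V=\hh(E)$ and $W\in\overline\cN$.

The category $\cN$ is idempotent complete, so the localization sequence \cite{Sc} gives an
exact sequence
$$K_0(\cN)\to K_0(\overline\cN)\to K_{-1}(\bbC[\lambda])=0.$$
By Thomason's theorem \cite{Th}, an object of the idempotent completion of a triangulated
category belongs to that category if its class does. So we may assume that $W\in\cN$.

Then $\psi$ is represented by a roof $V\leftarrow V'\to W_1$ in $\cV$, whose two arrows have
cones $P,P'\in\Perf\bbC$. Put $m=\chi(P)-\chi(P')$. The long exact sequences give
\begin{equation}\label{m}
m=\chi_n(V)-\chi_n(W_1)\qquad\text{for }n\gg0.
\end{equation}
The roof lifts to a roof $\hh(x)\leftarrow(V',W,\psi')\to j(W)$ in $\cD$, with cones
$(P,0,0)$ and $(P',0,0)$. Since $j(\bbC[\lambda])\simeq(\bbC,0,0)$, we obtain
$$j(\hh(\xi))=[\hh(x)]=j\bigl([W]+m[\bbC[\lambda]]\bigr).$$
As $j$ is injective on $HP$, this gives $\hh(\xi)=[W]+m[\bbC[\lambda]]$.

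\medskip
\noindent{\it Step 4.} By \eqref{L} we get $L(E)=\chi(W_0)+m$, which is an integer. Together
with \eqref{m} this gives
$$\chi_n(E)-L(E)=\chi_n(W_1)-\chi(W_0)\qquad\text{for }n\gg0.$$
The theorem now follows from Lemma \ref{morse}.
\end{proof}

\section{Hypersurfaces with isolated singularities}

\begin{theo}\label{hyp}
Let $X\subset\bbP^{d+1}$, $d\geq1$, be a hypersurface with isolated singularities. The
following are equivalent.

(a) All singular points of $X$ are quasi-homogeneous.

(b) The inequalities \eqref{ineq} hold for every admissible $E$.

(c) They hold for $E=\Delta_*\cO_X$.
\end{theo}

\begin{proof}
Theorem \ref{geom} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. Assume (c).
Let $\mu$ and $\tau$ be the sums of the Milnor and Tjurina numbers of the singular points. Let
$X'$ be a smooth hypersurface of the same degree $e$. For $E=\Delta_*\cO_X$ we have
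$$L(E)=\chi_{\rm top}(X)=\chi_{\rm top}(X')+(-1)^{d+1}\mu ,$$
see \cite[Ch.~5, \S4]{Di}.

By \cite{BF}, $\Delta^*E\simeq\bigoplus_a\Lambda^a\bbL[a]$, where
$\bbL=[\cO_X(-e)\to\Omega^1_{\bbP^{d+1}}|_X]$ is the cotangent complex. Let $f$ be a local
equation of $X$. Then $\Lambda^a\bbL$ is locally the part $j\leq a$ of the Koszul complex
$(\Omega^j_{\bbP^{d+1}}|_X,\,df\wedge)$, with the $j$-th term in homological degree $a-j$.

At a smooth point the full Koszul complex is exact. At a singular point the partial derivatives
of $f$ form a regular sequence in the ambient local ring. So the Koszul complex has cohomology
only for $j=d$ and $j=d+1$, namely the kernel and the cokernel of $f$ on the Milnor algebra.
The length of each is the Tjurina number.

It follows that the summands with $a\leq d$ contribute only to $HH_i(E)$ with $i\leq d$. A
summand with $a>d$ contributes $\tau$ to the dimension of each of $HH_{2a-d-1}(E)$ and
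$HH_{2a-d}(E)$. Hence $\dim HH_i(E)=\tau$ for all $i>d$, and
$$\chi_d(E)=\sum_{a\leq d}(-1)^a\chi(X,\Lambda^a\bbL)=\chi_{\rm top}(X'),$$
because each term of the sum depends only on $d$ and $e$. So for $n>d$ with
$n\equiv d+1\pmod 2$,
$$(-1)^n(\chi_n(E)-L(E))=\tau-\mu .$$
Thus $\tau\geq\mu$. At each point the Tjurina number is at most the Milnor number, and by
Saito's theorem \cite{Sa} equality means that the point is quasi-homogeneous. This proves (a).
\end{proof}

\part{Lefschetz fixed point theorem for graded DG algebras}

\section{DG algebras of almost finite type}\label{sec-alg}

Now $k$ is any field. Put $A^e=A^{\op}\otimes A$. For a DG bimodule $M$ put
$HH(A,M)=A\otimes_{A^e}M$. Its homology groups are the $HH_i(M)$.

\begin{defi}\label{aft}
A DG algebra $A$ is {\rm of almost finite type} if its underlying complex lies in $\cV$, and the
diagonal bimodule is a homotopy direct summand of a semi-free DG bimodule having, for every $n$,
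only finitely many generators of homological degree $\leq n$.
\end{defi}

Smooth and proper DG algebras have this property. So does every $A$ such that the $H_i(A)$ are
finite dimensional and vanish for $i<0$. Indeed, one resolves the diagonal by killing homology
classes degree by degree, and each step needs finitely many generators.

Assume that $A=\bigoplus_{w\geq0}A_w$ has an additional grading, preserved by the differential,
and that $A_0$ is smooth and proper. We have homomorphisms
$$A_0\xrightarrow{\iota}A\xrightarrow{\pi}A_0,\qquad
h:A\to A[\lambda],\quad h(a)=\lambda^wa\ \text{ for }a\in A_w .$$
The values of $h$ at $\lambda=1$ and $\lambda=0$ are $\id$ and $\iota\pi$.

Let $M$ be a DG bimodule which is perfect as a right module. Put $M^0=M\otimes_AA_0$, regarded as
an $A_0$-bimodule. Thus $\Phi_{M^0}=\pi^*\Phi_M\iota^*$, where $\iota^*$ and $\pi^*$ denote
extension of scalars. The bimodule $M^0$ has finite dimensional homology and $A_0$ is smooth and
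proper, so $M^0$ is a perfect bimodule. We define
$$L(M)=\chi\bigl(HH(A_0,M^0)\bigr)\in\bbZ .$$
Recall that a finite dimensional algebra is {\it elementary} if its quotient by the radical is a
product of copies of $k$.

\begin{prop}\label{meaning}
(a) The image of $L(M)$ in $k$ is $\sum_j(-1)^j\Tr HH_j(\Phi_{M^0})$.

(b) If $\operatorname{char}k=0$, then $L(M)$ is the supertrace of $\Phi_M$ on $HP(A)$.

(c) If $A$ is a finite dimensional elementary algebra, then $L(M)$ is the trace of $\Phi_M$ on
$K_0(A)$.
\end{prop}

\begin{proof}
Part (a) is \eqref{lunts} for $A_0$.

For (b), the homotopy $h$ shows that $\iota$ and $\pi$ induce mutually inverse maps on $HP$. For
the smooth and proper algebra $A_0$ the statement is the $HP$ version of \eqref{lunts} proved in
\cite{CT}.

For (c), the ideal $A_{>0}$ is nilpotent, so $\iota^*$ and $\pi^*$ are mutually inverse on $K_0$.
The bimodule $M^0$ has a finite resolution by sums of bimodules $A_0e\otimes e'A_0$, with $e,e'$
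primitive idempotents. For such a bimodule, the Euler characteristic of Hochschild homology and
the trace on $K_0$ both equal $\dim e'A_0e$ (cf.\ \cite{Han}).
\end{proof}

\section{Main theorem for DG algebras}

\begin{theo}\label{alg}
Let $A$ and $M$ be as above, with $A$ of almost finite type. Then $HH(A,M)\in\cV$. If $n$ is such
that $H_i(HH(A_0,M^0))=0$ for all $i>n$, then
$$(-1)^n\bigl(\chi_n(M)-L(M)\bigr)\geq0 .$$
\end{theo}

\begin{proof}
Make $M[\lambda]$ a $k[\lambda]$-linear DG bimodule, with the usual right action of $A$ and with
the left action through $h$. Put $W=A\otimes_{A^e}M[\lambda]$.

Since $M$ is perfect as a right module, its underlying complex is in $\cV$. So the homology of
$M[\lambda]$ is bounded below and finitely generated over $k[\lambda]$ in each degree. By
Definition \ref{aft}, $W$ is a homotopy direct summand of a complex with an exhaustive filtration
whose associated graded is a sum of shifts of $M[\lambda]$. For each $i$, only finitely many of
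these shifts have homology in degrees $\leq i$. Hence the homology of $W$ is also bounded below
and finitely generated in each degree.

Clearly $W_1=HH(A,M)$. At $\lambda=0$ the left action factors through $\pi$. So the bimodule
becomes $A_0\otimes_{A_0}M$, where $A$ acts on the left on $A_0$ via $\pi$, and $A_0$ acts on the
left on $M$ via $\iota$. By the cyclic invariance of Hochschild homology,
$$W_0=HH(A,A_0\otimes_{A_0}M)\simeq HH(A_0,M\otimes_AA_0)=HH(A_0,M^0).$$
Thus $W\in\cN$ and $\chi(W_0)=L(M)$. Now apply Lemma \ref{morse}.
\end{proof}

\begin{cor}\label{happel}
Let $A=\bigoplus_{w\geq0}A_w$ be a finite dimensional elementary algebra such that $A_0$ has finite
global dimension. Assume that $A^*=\Hom_k(A,k)$ has finite projective dimension as a right module,
and put $\nu=\Phi_{A^*}$. Then for $n\gg0$
$$\sum_{i\leq2n+1}(-1)^i\dim HH^i(A)\ \leq\ \Tr(\nu|K_0(A))\ \leq\
\sum_{i\leq2n}(-1)^i\dim HH^i(A).$$
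\end{cor}

\begin{proof}
The algebra $A_0$ is smooth, and $HH^i(A)$ is dual to $HH_i(A^*)$. Apply Theorem \ref{alg} and
Proposition \ref{meaning}(c) to $M=A^*$.
\end{proof}

When $A$ has finite global dimension, $-\nu$ is the Coxeter transformation and this is Happel's
formula \cite{Hap}. The corollary also applies to the self-injective algebras of \cite{BGMS}. For
them the nonzero Hochschild cohomology groups have dimensions $2,2,1$, and $\Tr\nu=1$.

\part{Failure of the Lefschetz formula in general}

\section{A finite dimensional algebra}

\begin{theo}\label{cex-alg}
Let $r\geq3$ be an integer invertible in $k$. There are an elementary algebra $A$ of dimension $16r$
and a complex of bimodules $M$, perfect on either side, such that $HH_\bullet(M)=0$ and
$\Tr(\Phi_M|K_0(A))=2-r$.
\end{theo}

Taking $r=3$, or $r=4$ in characteristic $3$, gives Theorem \ref{intro-cex}(a). In this section
$L(-)$ denotes the trace on $K_0(A)$. The proof occupies the rest of the section.

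\subsection{The algebra}
Put $R=k[y]/(y^r)$. Consider the quiver with vertices $0,1,2,3,4,\infty$ and arrows $a_i:0\to i$,
$b_i:i\to\infty$ for $1\leq i\leq4$. We compose paths from left to right and put $p_i=a_ib_i$. Let
$A$ be the path algebra over $R$ modulo the two relations $\sum_ic_{li}p_i=0$, $l=1,2$, where
$$(c_{1i})_i=(1,1,-1,0),\qquad(c_{2i})_i=(1,y,0,-1).$$
So $p_3=p_1+p_2$ and $p_4=p_1+yp_2$. The algebra $A$ is free of rank $16$ over $R$, and
$e_0Ae_\infty$ has the basis $p_1,p_2$. This is a version of Ringel's canonical algebra \cite{Ri} in
which the cross-ratio is the nilpotent element $y$.

An $A$-bimodule is a module over $R\otimes R=k[y,z]/(y^r,z^r)$, where $y$ and $z$ denote left and right
multiplication by $y$. Put $[v,w]=Ae_v\otimes_ke_wA$. This bimodule is projective, and
$HH(A,[v,w])=e_wAe_v$. Define
$$P^0=\bigoplus_v[v,v],\qquad P^1=\bigoplus_{\alpha:v\to w}[w,v],\qquad
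P^2=[\infty,0]\oplus[\infty,0].$$
Denote the generators of the summands by $g_v$, by $g_\alpha$, and by $u_1,u_2$. Define bimodule maps
$\partial:P^0\to P^1$ and $\partial:P^1\to P^2$ by
\begin{gather*}
\partial g_0=-\sum_ia_ig_{a_i},\qquad\partial g_i=g_{a_i}a_i-b_ig_{b_i},\qquad
\partial g_\infty=\sum_ig_{b_i}b_i,\\
\partial g_{a_i}=\sum_lc_{li}\,b_iu_l,\qquad\partial g_{b_i}=\sum_lc_{li}\,u_la_i ,
\end{gather*}
where the coefficients $c_{li}$ act on the left. Then $\partial^2g_i=0$ for $1\leq i\leq4$, and
$\partial^2g_0=0$ by the relations. Also
$$\partial^2g_\infty=\sum_{l,i}c_{li}(y)\,u_lp_i
=\sum_{l,i}\bigl(c_{li}(y)-c_{li}(z)\bigr)u_lp_i=(y-z)u_2p_2 .$$
Hence
\begin{equation}\label{curv}
\partial^2=(y-z)\kappa ,
\end{equation}
where $\kappa:P^0\to P^2$ sends $g_\infty$ to $u_2p_2$ and the other generators to $0$.

\subsection{A periodic complex}
Put $\phi=z+z^{r-1}$. Since $r\geq3$, the substitution $z\mapsto\phi$ is an automorphism of
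$k[z]/(z^r)$, and $\phi^{r-1}=z^{r-1}$. Define elements of $R\otimes R$ by
$$f_m=y-\phi\quad(m\text{ odd}),\qquad
f_m=\sum_{j=0}^{r-1}y^j\phi^{r-1-j}\quad(m\text{ even}).$$
The complex
\begin{equation}\label{per}
\cdots\to R\otimes R\xrightarrow{f_{m+1}}R\otimes R\xrightarrow{f_m}R\otimes R\to\cdots
\end{equation}
is the standard $2$-periodic complete resolution of the bimodule $R$, twisted by this automorphism. So it
is exact. The cokernel $Q_m$ of $f_m$ is free over $R$ on either side. Its rank is $1$ for odd $m$ and
$r-1$ for even $m$.

We can write $f_2=rz^{r-1}+\theta f_1$, where $\theta$ is a form of degree $r-2\geq1$ in $y$ and $\phi$.
Therefore $y-z=f_1+z^{r-1}=(1-\theta/r)f_1+f_2/r$. Put $\eta_m=1-\theta/r$ for even $m$, and $\eta_m=1/r$
for odd $m$. These elements are units, and for all $m$
\begin{equation}\label{eta}
f_{m+1}\eta_m+\eta_{m-1}f_m=y-z .
\end{equation}

Let $\bbT_m=P^0\oplus P^1\oplus P^2$ for all $m\in\bbZ$, and define $D_m:\bbT_m\to\bbT_{m-1}$ by
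$$D_m(x_0,x_1,x_2)=\bigl(f_mx_0,\ \ \partial x_0-f_{m+1}x_1,\ \
-\eta_m\kappa x_0+\partial x_1+f_{m+2}x_2\bigr).$$
The first two components of $D_{m-1}D_m$ vanish because $f_mf_{m+1}=0$. The third is
$(\partial^2-(\eta_{m-1}f_m+f_{m+1}\eta_m)\kappa)x_0$, which vanishes by \eqref{curv} and \eqref{eta}. So
$\bbT$ is a complex of projective bimodules. Put $N=\coker D_1$.

\begin{lemma}\label{trace}
The complex $\bbT_{\geq0}$ is a projective resolution of $N$. The bimodule $N$ is projective on either
side, and $L(N)=8r+2$.
\end{lemma}

\begin{proof}
Filter $\bbT$ by the subcomplexes with terms $P^2\subset P^1\oplus P^2$. Up to sign and shift, the three
quotients are obtained by tensoring \eqref{per} over $R\otimes R$ with the free $R\otimes R$-modules $P^j$.
They are exact, so $\bbT$ is exact.

It also follows that $N$ has a filtration whose quotients are the cokernels of $f_{j+1}$ on $P^j$, for
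$j=0,1,2$. The cokernel of $f_m$ on $[v,w]$ is
\begin{equation}\label{piece}
Ae_v\otimes_RQ_m\otimes_Re_wA .
\end{equation}
This bimodule is projective on either side. It sends $e_uA$ to a sum of
$\operatorname{rk}_R(e_uAe_v)\cdot\operatorname{rk}_RQ_m$ copies of $e_wA$. So its trace on $K_0(A)$ is
$\operatorname{rk}_R(e_wAe_v)\cdot\operatorname{rk}_RQ_m$. The ranks of $e_wAe_v$ add up to $6$, $8$ and $4$
over the summands of $P^0$, $P^1$ and $P^2$. Hence $L(N)=6+8(r-1)+4$.
\end{proof}

\begin{lemma}\label{homology}
One has $HH_i(N)=0$ for $i\neq0$, and $HH_0(N)$ is a free $R$-module of rank $9$.
\end{lemma}

\begin{proof}
The complex $\overline\bbT=A\otimes_{A^e}\bbT$ consists of free $R$-modules of rank $18$, and $y=z$ on it.
Reduce it modulo $y$. Each term becomes $C^0\oplus C^1\oplus C^2$, where $C^0$ has the vertices as a basis,
$C^1$ has the arrows as a basis, and $C^2=(kp_1\oplus kp_2)^2$. The $f_m$ become $0$, and the $\eta_m$
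become nonzero scalars.

The map $\partial:C^0\to C^1$ is the coboundary map of a connected graph. It has rank $5$, and its kernel is
spanned by $\sum_ve_v$. The map $\partial:C^1\to C^2$ sends both $a_i$ and $b_i$ to $(c_{1i}p_i,c_{2i}p_i)$.
For $i=1,2,3,4$ these vectors are
$$(p_1,p_1),\qquad(p_2,0),\qquad(-p_1-p_2,0),\qquad(0,-p_1).$$
Together with $\kappa(\sum_ve_v)=(0,p_2)$ they span $C^2$. So the image of $D_m$ modulo $y$ contains $C^2$ and
projects onto $\partial C^0$. Its dimension is $4+5=9$. As $9+9=18$, the complex $\overline\bbT/y$ is exact.

Filtering by powers of $y$ shows that $\overline\bbT$ is exact. Hence $HH_i(N)=0$ for $i>0$, and
$\overline\bbT_{\geq0}$ is a free resolution of $HH_0(N)$ over $R$. It remains exact in positive degrees modulo
$y$. So $HH_0(N)$ is free, of rank $18-9=9$.
\end{proof}

The Lefschetz formula already fails for $N$, since $9r\neq8r+2$. To finish the proof of Theorem \ref{cex-alg},
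note that $HH_0(N)$ is generated by the images of the spaces $e_vNe_v$. So we can choose nine elements
$n_s\in e_{v_s}Ne_{v_s}$ whose images form an $R$-basis. They define a map $\bigoplus_s[v_s,v_s]\to N$. Since
$HH(A,[v,v])=R$, this map is bijective on Hochschild homology. Let $M$ be its cone. Then $HH_\bullet(M)=0$. As
$L([v,v])=r$, we get
$$L(M)=8r+2-9r=2-r .\qquad\qed$$

\section{A projective fourfold}

\begin{theo}\label{cex-geom}
There is a normal complex projective fourfold $X$, whose singularities are transversally of type $A_2$ along a
smooth surface, and an admissible kernel $E\in D^b(X\times X)$ such that $HH_\bullet(E)=0$ and $L(E)=-1$.
\end{theo}

\begin{proof}
Take $k=\bbC$ and $r=3$ in the previous section. We embed $\Perf A$ in $\Perf X$ in two steps.

\medskip
\noindent{\it Step 1.} Let $(p_1:p_2)$, $s$ and $y$ be coordinates on the three factors of $(\bbP^1)^3$. Put
$p_3=p_1+p_2$ and $p_4=p_1+yp_2$. The closures of the curves $\{p_i=0,\ s=i\}$ are four disjoint sections over the
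last factor. Let $\cY$ be their blow-up, with exceptional divisors $B_i$. Let $Y\subset\cY$ be the subscheme
$y^3=0$. It is smooth and projective over $R$. Let $H$ be the pullback of the class of a point on the first
factor. On $Y$ put
$$G_\infty=\cO,\qquad G_i=\cO(H-B_i),\qquad G_0=\cO(H),\qquad G=\bigoplus_vG_v .$$

Push these line bundles and their differences forward to $\bbP^1_R\times_R\bbP^1_R$. One finds that $\cO(-H)$,
$\cO(-B_i)$, $\cO(B_i-H)$ and $\cO(B_i-B_j)$, $i\neq j$, are acyclic, and that
$$\bR\Gamma(\cO)=\bR\Gamma(\cO(B_i))=R,\quad\bR\Gamma(\cO(H-B_i))=Rp_i,\quad
\bR\Gamma(\cO(H))=Rp_1\oplus Rp_2 .$$
Hence $\bR\Hom(G,G)=A$. So the functor $I=-\otimes_AG$ and its right adjoint $I^!=\bR\Hom(G,-)$ satisfy
$I^!I=\id$.

Both functors preserve perfect complexes. For $I$ this is clear. For $I^!$, note that $I^!P$ is perfect over $R$ if
$P$ is perfect. A complex of $A$-modules which is perfect over $R$ is perfect over $A$, because the quiver has no
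oriented cycles and all $e_vAe_w$ are free over $R$.

The functor $I\Phi_MI^!$ has the kernel $E_Y=G^\vee\otimes_AM\otimes_AG$ on $Y\times Y$. The complex $M$ is built
from the bimodules $[v,v]$ and \eqref{piece}. So $E_Y$ is built from the coherent sheaves $G_v^\vee\boxtimes G_v$ and
$G_v^\vee\otimes_RQ_m\otimes_RG_w$. These are flat over both factors, and thus $E_Y$ is admissible.

\medskip
\noindent{\it Step 2.} Let $X$ be the blow-up of $\cY\times\bbP^1$ along $Y\times\{0\}$. The centre is locally given by
$y^3=t=0$. One chart of the blow-up is smooth, and the other is given by $y^3=tw$. So $X$ is a normal fourfold with
transversal $A_2$ singularities along a copy of the smooth surface $Y_{\rm red}$.

The exceptional divisor $\varepsilon:Z\to X$ is a Cartier divisor and a $\bbP^1$-bundle $\varpi:Z\to Y$, and
$\cO_Z(Z)=\cO_\varpi(-1)$. The functor $J=\varepsilon_*\varpi^*$ has the right adjoint
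$$J^!=\varpi_*\varepsilon^!,\qquad\varepsilon^!=\varepsilon^*(-)\otimes\cO_Z(Z)[-1].$$
Both $J$ and $J^!$ preserve perfect complexes. The cone of $\id\to\varepsilon^!\varepsilon_*$ is
$-\otimes\cO_Z(Z)[-1]$, and $\varpi_*\cO_\varpi(-1)=0$. Hence $J^!J=\id$. The functor $J\Phi_{E_Y}J^!$ has the kernel
$$E=(\varepsilon\times\varepsilon)_*\bigl((\varpi\times\varpi)^*E_Y\otimes q^*\cO_Z(Z)\bigr)[-1].$$
It is admissible, because $\varpi$ is flat and $\varepsilon$ has finite Tor-dimension.

\medskip
\noindent{\it Step 3.} Put $\Psi=JI$ and $\Psi^!=I^!J^!$. Then $\Psi^!\Psi=\id$ and $\Phi_E=\Psi\Phi_M\Psi^!$.
Equivalently, $E={G'}^\vee\otimes_AM\otimes_AG'$, where $G'=JG$ is perfect and $\bR\Hom(G',G')=A$. Therefore
$$\bR\Gamma(X,\Delta^*E)=\bR\Gamma(X,{G'}^\vee\otimes G')\otimes_{A^e}M=HH(A,M)=0 .$$
By cyclicity of the supertrace, $L(E)$ equals the supertrace of $\Phi_M$ on $HP(A)$. Since $HP$ is invariant under
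nilpotent extensions \cite{Go}, we have $HP(A)=K_0(A)\otimes\bbC$. So $L(E)=2-r=-1$.
\end{proof}

\end{document}
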